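# Unitary Interpolation of Parametric Hamiltonians to Arbitrary Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unitary interpolation approximates the exponential of a Hamiltonian with $n$ linear parameters by a product of cached matrices and diagonal phases. Its infidelity is of fourth order in the bin width. We raise this to any order $2k+2$, with an explicit bound that is independent of the drift and of the Hilbert space dimension. The cache for an error $\varepsilon$ shrinks from a power of $1/\varepsilon$ to a power of $\log(1/\varepsilon)$, and the number of factors is the smallest possible for general propagators. For many parameters we remove the grid. With total norm $\lambda$ and $\ell=\log(\lambda/\varepsilon)$, we use $n+1$ cached matrices and $n(\lambda+\ell)\ell$ factors, up to powers of $\log\ell$. This lowers the best known long-time overhead of product formulas from $\ell^{4/3}$ to $\ell$, and we prove that the new exponent is optimal.

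## I. Introduction

Optimal control and the simulation of variational circuits evaluate one family of unitaries at many parameter values. It therefore pays to do part of the work once and store it. Schilling, Preti, Müller, Calarco and Motzoi [1] introduced Unitary Interpolation (UI) for this purpose. They cache displacement operators between neighbouring points of a parameter grid and multiply fractional powers of them. With $N$ bins per parameter, the result is exactly unitary and has infidelity $\mathcal O(N^{-4})$. They leave higher orders open, and they identify the cache of $\mathcal O(N^n)$ matrices as the main bottleneck.

Several routes to higher accuracy are known. Entrywise polynomial interpolation reaches any order but is not unitary. Projected polynomials [2] and geodesic averages [3] are unitary, but they need a decomposition or a nonlinear solve at every evaluation. The Wilcox expansion [4,5], the closest relative of our first construction, is a unitary product of any order in one parameter. It is built from nested commutator integrals rather than sampled unitaries. With several parameters, fixed products of single-parameter evolutions cannot improve on fourth-order infidelity in the amplitudes [6,7].

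Among product formulas, the best scaling we know of is due to Murota, Dai and Koczor [8]. For a fixed number of terms with total norm $\lambda$, they reach error $\varepsilon$ with
$$
\mathcal O\big((\lambda\ell^{4/3}+\ell^2)\log^2\ell\big),\qquad \ell=\log(\lambda/\varepsilon), \tag{1}
$$
exponentials. They ask how far this can be reduced, given that methods with ancillas achieve the additive cost $\mathcal O(\lambda+\ell)$ [9].

We address both limitations of UI. First, we extend it to every order using only sampled unitaries, and we determine how many factors each order requires. Second, we give a grid-free product that improves Eq. (1) in all regimes. We also show that no product formula with fixed coefficients has additive cost. All results are analytical and assume exact arithmetic.

Section II fixes the cost model. Section III develops the higher-order interpolation, and Section IV removes the grid. Section V treats state evolution and the lower bound for product formulas. Section VI compares cache sizes. The longer derivations are in the appendices.

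## II. Cached Products for Linear Parametric Hamiltonians

We approximate the $d$-dimensional unitaries
$$
U(\mathbf c)=e^{-iH(\mathbf c)},\qquad H(\mathbf c)=H_0+\sum_{p=1}^n c_pH_p, \tag{2}
$$
where $c_p$ ranges over an interval of length $\Delta c_p$. Matrix norms are spectral norms unless marked otherwise. In products, the index increases from right to left.

A *cached product* with $m$ factors has the form
$$
V(\mathbf c)=C_mD_m(\mathbf c)\,C_{m-1}\cdots C_1D_1(\mathbf c)\,C_0, \tag{3}
$$
with stored unitaries $C_j$ and diagonal unitaries $D_j(\mathbf c)$. It costs $m$ matrix multiplications, or $m+1$ matrix-vector multiplications when applied to a state.

A *product formula* is the special case $\prod_j\exp(-it_jG_{a_j})$, where $G_0=H_0$ and $G_p=c_pH_p$. Its labels $a_j$ and real times $t_j$ may depend on $n$, on $\varepsilon$ and on a bound $\lambda\ge\max(1,\sum_a\|G_a\|)$, but not otherwise on the $G_a$.

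If $\|V-U\|\le\varepsilon\le1$, then $\operatorname{Re}\operatorname{Tr}(VU^\dagger)\ge d(1-\varepsilon^2/2)$. The average gate infidelity therefore satisfies
$$
I_{\rm avg}=\frac d{d+1}-\frac{|\operatorname{Tr}(VU^\dagger)|^2}{d(d+1)}\le\varepsilon^2. \tag{4}
$$

## III. Interpolation between Many Unitaries

Divide the range of $c_p$ into $N_p$ bins and fix an integer $k\ge1$. In the cell with corner $\mathbf c^0$ we use coordinates $\boldsymbol\alpha\in[0,k]^n$, in which
$$
H=A+\sum_p\alpha_pB_p,\qquad A=H(\mathbf c^0),\qquad B_p=\frac{\Delta c_p}{kN_p}H_p .
$$
We write $U(\boldsymbol\alpha)$ for the unitary in these coordinates. The size of a cell is measured by
$$
\tau=k\sum_p\|B_p\|=\sum_p\frac{\Delta c_p}{N_p}\|H_p\|. \tag{5}
$$

The interpolation nodes are the origin and the nonnegative integer vectors $\nu$ with $1\le|\nu|\le k$, where $|\nu|=\sum_p\nu_p$. List the latter as $\nu^1,\dots,\nu^m$ by nondecreasing $|\nu|$, and define
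$$
m=\binom{n+k}{k}-1,\qquad b_\nu(\boldsymbol\alpha)=\prod_{p=1}^n\binom{\alpha_p}{\nu_p}. \tag{6}
$$
Starting from $V_0=U(\mathbf 0)$, each new displacement operator removes the error that is left at the next node:
$$
W_j=U(\nu^j)\,V_{j-1}(\nu^j)^\dagger,\qquad V_j(\boldsymbol\alpha)=W_j^{\,b_{\nu^j}(\boldsymbol\alpha)}\,V_{j-1}(\boldsymbol\alpha). \tag{7}
$$
Powers are defined by the principal logarithm. The interpolation $V=V_m$ is unitary for all real $\boldsymbol\alpha$.

At a node $\mu$ we have $b_\mu(\mu)=1$, while $b_\nu(\mu)=0$ unless $\nu\le\mu$ componentwise. Later factors thus leave earlier nodes unchanged, and $V$ is exact at every node.

For $k=1$, Eq. (7) is the interpolation formula of Ref. [1]. For $n=1$ and $k=2$, with $U_j=U(j)$, it reads
$$
V(\alpha)=\big(U_2U_1^\dagger U_0U_1^\dagger\big)^{\alpha(\alpha-1)/2}\big(U_1U_0^\dagger\big)^{\alpha}\,U_0 .
$$
Products with binomial exponents are classical for nilpotent groups, where they terminate [10]. For unitaries they do not, so an error estimate is needed.

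### A. Accuracy Analysis

**Result 1.** *If $\tau\le1/4$, then throughout the cell, for all $n$, $k$, $d$ and $H_0$,*
$$
\|V-U\|\le(4\tau)^{k+1},\qquad I_{\rm avg}\le(4\tau)^{2k+2}. \tag{8}
$$

The infidelity therefore converges as $N^{-(2k+2)}$. To prove this, we multiply all $B_p$ by a complex number $\zeta$ with $|\zeta|\le1/(4\tau)$. We show that the error is bounded on this disc and vanishes to order $k+1$ at its centre.

*A norm adapted to the nodes.* A matrix function on $\{0,\dots,k\}^n$ has a unique expansion $f=\sum_\nu f_\nu b_\nu$, with $\nu$ in the same set. Define
$$
\|f\|_*=\sum_\nu\|f_\nu\|\,b_\nu(\mathbf k),\qquad \mathbf k=(k,\dots,k).
$$
Counting pairs of subsets by their union shows that $\binom xa\binom xb$ is a combination of the $\binom xc$ with nonnegative coefficients. Hence $\|b_\mu b_\nu\|_*=b_\mu(\mathbf k)b_\nu(\mathbf k)$, and the norm is submultiplicative.

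Let $\Pi$ delete the terms with $|\nu|>k$. It does not increase the norm, and $\Pi f=\Pi f'$ holds exactly when $f$ and $f'$ agree at all nodes.

*The target.* The Dyson series gives
$$
F=e^{-i(A+\zeta\sum_p\alpha_pB_p)}e^{iA}=\mathbb 1+\sum_{r\ge1}\zeta^rF_r,\qquad
F_r=(-i)^r\!\!\int\limits_{0<t_1<\dots<t_r<1}\!\! B(t_1)\cdots B(t_r)\,d^rt,
$$
where $B(t)=\sum_p\alpha_pe^{-itA}B_pe^{itA}$. Each $F_r$ is a polynomial of degree at most $r$ in $\boldsymbol\alpha$. Since $\|\alpha_p\|_*=k$, we have $\|F_r\|_*\le\tau^r/r!$, and so $\|F-\mathbb 1\|_*\le e^{1/4}-1$. The same bound holds for $\|F-\mathbb 1\|$ at each point of the cell. The drift enters only through unitary conjugations.

*The displacement operators.* For $Y=\sum_jX_jb_{\nu^j}$, write
$$
P=\prod_{j=1}^m e^{X_jb_{\nu^j}}=\mathbb 1+Y+Q(Y).
$$
The series $Q$ is majorized term by term by $e^y-1-y$, with $y=\|Y\|_*$. On the ball $\|Y\|_*\le1/2$, it therefore has norm at most $e^{1/2}-3/2$ and Lipschitz constant at most $e^{1/2}-1<1$. Because $(e^{1/4}-1)+(e^{1/2}-3/2)<1/2$, the map
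$$
Y\mapsto\Pi\big(F-\mathbb 1-Q(Y)\big) \tag{9}
$$
is a contraction of this ball. A similar $\ell^1$ contraction is used for phase factors in Ref. [11].

The fixed point is a uniform limit of iterates, so it is analytic in $\zeta$. It vanishes at $\zeta=0$ and satisfies $\Pi P=\Pi F$. At $\zeta=1$, evaluating this identity at $\nu^1,\nu^2,\dots$ in turn gives $e^{X_j}=W_j$. Since $\|X_j\|\le1/2$, these are the principal logarithms, and $V=P\,U(\mathbf 0)$.

*The order of the error.* Let $Y_r$ and $Q_r$ be the coefficients of $\zeta^r$ at the fixed point. They are polynomials in $\boldsymbol\alpha$. Take $r\le k$, and suppose that $\deg Y_{r'}\le r'$ for all $r'<r$. Then $X_j$ has no term $\zeta^{r'}$ with $r'<\min(r,|\nu^j|)$.

Every term of $Q_r$ is a product of at least two lower-order terms whose orders sum to $r$. Thus $\deg Q_r\le r$. The projection $\Pi$ leaves $F_r-Q_r$ unchanged, so $Y_r=F_r-Q_r$ has degree at most $r$. By induction, $P-F=\mathcal O(\zeta^{k+1})$ for every $\boldsymbol\alpha$.

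*The size of the error.* For $0\le x\le k$ and an integer $0\le a\le k$ we have $|\binom xa|\le\binom ka$. Indeed, the left side is increasing for $x\ge a-1$. For $x\in[j,j+1]$ with $0\le j\le a-2$, it is at most $(j+1)!\,(a-1-j)!/a!\le1$. At each point of the cell it follows that
$$
\|P-F\|\le(e^{1/2}-1)+(e^{1/4}-1)<1 .
$$
The Schwarz lemma on the disc $|\zeta|\le1/(4\tau)$, evaluated at $\zeta=1$, proves Eq. (8).

### B. Construction from Cached Matrices

Diagonalize $W_j=T_je^{-iE_j}T_j^\dagger$. Then Eq. (7) has the form of Eq. (3), with
$$
D_j=e^{-ib_{\nu^j}(\boldsymbol\alpha)E_j},\qquad C_0=T_1^\dagger U(\mathbf 0),\qquad C_j=T_{j+1}^\dagger T_j,\qquad C_m=T_m .
$$
Preparing a cell takes $m+1$ exact exponentials and $m$ Schur decompositions, together with matrix products. No commutators or derivatives are computed.

### C. Gradients

Only the diagonal factors depend on the parameters, so gradients follow from the product rule. Markov's inequality [12] on $[0,k]$ gives $|\partial_{\alpha_p}b_\nu|\le2k\,b_\nu(\mathbf k)$. On the disc above we obtain $\|\partial_{\alpha_p}P\|\le ke^{1/2}$ and $\|\partial_{\alpha_p}F\|\le e^{1/4}/(4k)$. Their sum is below $2k$, and the Schwarz lemma yields
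$$
\Big\|\frac{\partial V}{\partial c_p}-\frac{\partial U}{\partial c_p}\Big\|\le\frac{2k^2N_p}{\Delta c_p}\,(4\tau)^{k+1}. \tag{10}
$$

### D. Smallest Number of Factors

The proof used the Hamiltonian only through its Dyson series. Result 1 therefore also holds for the propagator of $H_0(t)+\sum_pc_pH_p(t)$, with $\|H_p\|$ replaced by $\int\|H_p(t)\|\,dt$. For this class the count in Eq. (6) is exactly optimal, as we show in Appendix A.

**Result 2.** *Let $K=\binom{n+k}k$ and $d\ge K^2$. There is a propagator of this kind that cached products with fewer than $K-1$ factors cannot approximate on $[0,h]^n$ with error $o(h^k)$ as $h\to0$. The $C_j$ and $D_j$ may depend on $h$ in any way.*

### E. Avoiding Matrix Multiplications

For very large $d$, one can trade the matrix multiplications for a larger cache per cell without giving up unitarity. Appendix B proves the following.

**Result 3.** *On a cell with $\tau\le1$ there is a linear combination of cached matrices, with scalar coefficients depending on $\mathbf c$, that is exactly unitary and has error $\mathcal O(\tau^{k+1})$. The number of matrices and the implied constant depend only on $n$ and $k$.*

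For fixed $n$ and $k$, the full unitary then costs $\mathcal O(d^2)$ operations. The scheme of Ref. [1] needs $n$ matrix multiplications at $k=1$.

## IV. Interpolation without a Parameter Grid

For large $n$, both the number of cells and the number of factors become prohibitive. We now interpolate in the Trotter step size, which is a single variable for every $n$.

Set $g_a=G_a/\lambda$ and $g=\sum_ag_a$, so that the target is $e^{-i\lambda g}$. A *stage* is the symmetric Trotter step
$$
S_2(z)=e^{-izg_0/2}\cdots e^{-izg_{n-1}/2}\,e^{-izg_n}\,e^{-izg_{n-1}/2}\cdots e^{-izg_0/2}.
$$
A *base step* is a palindromic product $S(z)=\prod_{j=1}^sS_2(w_jz)$ with real weights that sum to one. With $L=\sum_j|w_j|$, it satisfies
$$
S(-z)=S(z)^{-1},\qquad \|S(z)\|\le e^{L|\operatorname{Im}z|},\qquad \|S(z)-\mathbb 1\|\le e^{L|z|}-1 .
$$
For $|z|\le1/(4L)$, the logarithm series converges and gives
$$
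S(z)=e^{-iz\,g(z^2)},\qquad g(0)=g,\qquad \|g(z^2)\|\le2L, \tag{11}
$$
with an analytic effective generator $g(y)$.

### A. Fractional Powers of a Trotter Step

In UI, fractional powers come from stored Schur decompositions. These cannot be stored for $S(\delta)$, which depends on all parameters. We instead use two slow ramps of the step size that are shifted against each other. For an integer $q\ge2$, let
$$
\chi(u)=\frac1{1+e^{-\sinh(u/q)}},\qquad R_J(\alpha)=\prod_{j=-J}^{J}S\big(\delta\,\chi(j+\alpha)\big).
$$
Raising $\alpha$ by one adds an almost full step at one end of the ramp and removes an almost trivial step at the other. A fractional shift adds the corresponding fraction of a step. Precisely, for $0<\delta\le1/(5L)$, $0\le\alpha\le1$ and $J=\lceil q\operatorname{arsinh}2q\rceil$, Appendix C shows that
$$
\big\|R_J(\alpha)R_J(0)^\dagger-S(\delta)^\alpha\big\|\le10\,e^{-2q}. \tag{12}
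$$

This is a noncommutative version of Euler's fractional products [13], with a double-exponential profile [14]. Ref. [8] also uses nonuniform steps to realize noninteger step counts, by reparametrizing the whole evolution. Here only the fractional part is ramped, at an additive cost of $\mathcal O(q\log q)$ base steps.

### B. Interpolation in the Step Size

Choose $r\le1/(4L)$ and $0<\eta\le1$ such that $\|g(y)-g\|\le\eta$ for complex $|y|\le r^2$. For a time $0<t\le1/\eta$, define $\Gamma(y)=e^{-itg(y)}$. Then $\|\Gamma(y)^{\pm1}\|\le e$ on this disc, and $\Gamma(\delta^2)=S(\delta)^{t/\delta}$.

We recover $\Gamma(0)$ with the polygon identity of Murota, Dai and Koczor [8], whose short argument we include. Let
$$
\Omega(\theta)=\prod_{j=0}^{2q-1}\Gamma\big(y(\theta+\pi j/q)\big)^{(-1)^{j+1}},\qquad y(\varphi)=\frac{r^2}{16}\sin^2\frac\varphi2 .
$$
At $\theta=(2l+1)\pi/(2q)$ with integer $l$, the factors $j$ and $j'$ are mutually inverse whenever $j+j'\equiv-(2l+1)\pmod{2q}$. A cyclic rotation of the product then cancels from the middle outwards. Hence $\Omega=\mathbb 1$ at every zero of $\cos q\theta$.

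Since $\cosh^22<16$, we have $|y(\varphi)|\le r^2$ for $|\operatorname{Im}\varphi|\le4$. The function $(\Omega-\mathbb 1)/\cos q\theta$ is therefore analytic and periodic on that strip. The maximum principle gives $\|\Omega(0)-\mathbb 1\|\le(e^{2q}+1)/\sinh4q\le3e^{-2q}$, that is,
$$
\Big\|\prod_{j=1}^{2q-1}S(\delta_j)^{(-1)^{j+1}t/\delta_j}-e^{-itg}\Big\|\le3e^{-2q},\qquad\delta_j=\frac r4\sin\frac{\pi j}{2q}. \tag{13}
$$

### C. Accuracy and Cost

We apply the integer part of each power in Eq. (13) directly, and the fractional part through Eq. (12). The combined error is at most $20qe^{-2q}\le8e^{-q}$. Because $\sum_j1/\delta_j=\mathcal O(r^{-1}q\log q)$, this takes $\mathcal O((t/r+q)q\log q)$ base steps.

Divide the time $\lambda$ into $\lceil\lambda\eta\rceil\le2\lambda$ equal segments, and set $q=\lceil\log(16\lambda/\varepsilon)\rceil$. The total error is then at most $\varepsilon$, and the number of stages is
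$$
\mathcal O\big(s\,(\lambda/r+\lambda\eta q+q)\,q\log q\big). \tag{14}
$$

For $S=S_2$ we have $s=L=1$. Equation (11) and the Schwarz lemma give $\|g(y)-g\|\le48|y|$. We may therefore take $r=q^{-1/3}/7$ and $\eta=q^{-2/3}$, which results in $\mathcal O((\lambda q^{4/3}+q^2)\log q)$ stages.

The extra power $q^{1/3}$ comes from the low accuracy of $S_2$. To remove it, we use the formula just obtained, at a modest accuracy, as the base step. Appendix D shows that this gives
$$
s=\mathcal O(\log^2q\,\log\log q),\qquad 1/r=\mathcal O(s),\qquad\eta=1/q. \tag{15}
$$
Each stage has $2n+1$ exponentials, so inserting both choices into Eq. (14) proves the following.

**Result 4.** *For $\lambda\ge1$ and $\varepsilon\le1/20$, there is a product formula with error at most $\varepsilon$ and*
$$
\mathcal O\Big(n\,\min\big\{(\lambda\ell^{4/3}+\ell^2)\log\ell,\ \ (\lambda+\ell)\,\ell\log^6\ell\big\}\Big) \tag{16}
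$$
*factors. The implied constant is absolute.*

The first expression improves Eq. (1) by a factor $\log\ell$ everywhere. The second lowers the long-time exponent from $4/3$ to $1$.

## V. State Evolution

When a product acts on a state or runs as a circuit, repeated squaring is unavailable, and the number of factors is the cost. In Appendix E we bound this number from below.

**Result 5.** *There are absolute constants $\varepsilon_0,\gamma>0$ with the following property. Let $\lambda\ge1$ and $\varepsilon\le\min(\varepsilon_0,\lambda^{-2})$. A product formula with error at most $\varepsilon$ for all Hermitian $2\times2$ matrices with $\sum_a\|G_a\|\le\lambda$ has at least*
$$
\gamma\,n\lambda\,\frac{\ell}{\log\ell} \tag{17}
$$
*factors. Its times may have any sign and size.*

For $\ell\le\lambda\le\varepsilon^{-1/2}$, Eqs. (16) and (17) agree up to a factor $\mathcal O(\log^7\ell)$. In particular, no product formula attains the additive cost $\mathcal O(\lambda+\ell)$.

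The interpolation of Section III escapes this bound because its cache is adapted to the Hamiltonian. For one parameter it needs $\mathcal O(\log(1/\varepsilon))$ factors for every $\lambda$, as we see next. For large $\lambda$ it is therefore shorter than every product formula, of any order.

## VI. Caching

At fixed $k$, Result 1 requires $N=\mathcal O(\varepsilon^{-1/(k+1)})$ bins per parameter. Alternatively, we can fix the grid at $N_p=\lceil8n\,\Delta c_p\|H_p\|\rceil$, so that $\tau\le1/8$, and take $k=\lceil\log_2(1/\varepsilon)\rceil$. Each cell stores $\binom{n+k}k$ matrices.

The grid-free formula stores only the eigenbasis of $H_0$ and the $n$ changes of basis between consecutive terms. The table compares the methods for fixed $n$ and fixed $\Delta c_p\|H_p\|$. Its first three rows are independent of the drift.

| Method | Factors | Cached matrices |
|---|---|---|
| UI [1] | $n$ | $\mathcal O(\varepsilon^{-n/2})$ |
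| Result 1, fixed order | $\binom{n+k}k-1$ | $\mathcal O(\varepsilon^{-n/(k+1)})$ |
| Result 1, fixed grid | $\mathcal O(\log^n(1/\varepsilon))$ | $\mathcal O(\log^n(1/\varepsilon))$ |
| Product formula of Ref. [8] | $\mathcal O((\lambda\ell^{4/3}+\ell^2)\log^2\ell)$ | $n+1$ |
| Result 4 | $\mathcal O((\lambda\ell+\ell^2)\log^6\ell)$ | $n+1$ |
| Any product formula (Result 5) | $\Omega(\lambda\ell/\log\ell)$ | – |

## VII. Conclusion

Repeating the displacement construction on its own residuals gives a unitary interpolation of any order, with an error bound that does not involve the drift. Interpolating in the step size removes the grid and attains the optimal long-time cost of product formulas, up to powers of $\log\ell$.

We make no claim about wall time. Equidistant nodes amplify rounding errors as $k$ grows, and the constants in Results 3 and 4 are large. Krylov and Padé methods may remain preferable when a product form is not needed. Two questions stay open: whether Result 2 holds for time-independent Hamiltonians, and whether the $\ell^2$ term in Eq. (16) is necessary.

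## Appendix A: Counting Factors

Call the partial derivatives of order at most $k$ at $\mathbf c=\mathbf 0$ the *jet* of a function. The jets of smooth $\mathrm{SU}(d)$-valued functions form a manifold of dimension $K(d^2-1)$.

Every such jet belongs to a propagator. Finite products of constants in $\mathrm{SU}(d)$ and factors $e^{c_pZ}$, with $Z\in\mathfrak{su}(d)$, are propagators of piecewise constant Hamiltonians. The group commutator of $\mathbb 1+\mathbf c^\mu Z+\mathcal O(|\mathbf c|^{|\mu|+1})$ with $e^{c_pZ'}$ is
$$
\mathbb 1+\mathbf c^\mu c_p[Z,Z']+\mathcal O(|\mathbf c|^{|\mu|+2}).
$$
Commutators span $\mathfrak{su}(d)$, so by induction any leading term $\mathbf c^\mu Z$ can be produced. A given jet is then matched one degree at a time.

Now consider cached products with $m\le K-2$ factors. Their values at the $K$ points $h\nu$, $|\nu|\le k$, are polynomials in the $m+1$ unitaries $C_j$ and the $mK$ diagonal unitaries $D_j(h\nu)$. Let $\Delta_h^\nu$ denote forward differences with step $h$. The tuples $(h^{-|\nu|}\Delta_h^\nu V(\mathbf 0))_{|\nu|\le k}$, over all such products and all $h>0$, form a semialgebraic set.

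Semialgebraic maps and closures do not increase dimension [15]. The closure of this set thus has dimension at most
$$
(K-1)d^2+(K-2)Kd+1<K(d^2-1),
$$
where the inequality uses $d\ge K^2$. Choose a propagator whose jet lies outside the closure. An error $o(h^k)$ would make the tuples converge to that jet, which is impossible. This proves Result 2.

## Appendix B: Unitary Linear Combinations

We need a version, with bounded coefficients, of the fact that a Hermitian matrix is a combination of a few projectors [16].

Let $M$ be traceless and Hermitian, with $a=\|M\|>0$. Order its eigenvalues so that the partial sums $s_j$ satisfy $|s_j|\le a$. This is achieved by always choosing the next eigenvalue with sign opposite to the current sum. In this eigenbasis,
$$
M=\sum_{j<d}s_j\big(|j\rangle\langle j|-|j{+}1\rangle\langle j{+}1|\big).
$$
On its plane, the $j$th term equals $a(P_+-P_-)$, with projectors
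$$
P_\pm=\tfrac12\Big(\mathbb 1\pm\tfrac{s_j}a\sigma_z+\sqrt{1-s_j^2/a^2}\,\sigma_x\Big).
$$
The planes with odd $j$ are mutually orthogonal, as are those with even $j$. After adding the trace part, any Hermitian $M$ is therefore a real combination of five projectors, with coefficients of modulus at most $2\|M\|$.

Use coordinates $x_p=\|H_p\|(c_p-c_p^0)$, so that $\sum_p|x_p|\le\tau$. By the Dyson series, every partial derivative of $U$ with respect to $\mathbf x$ has norm at most one. Start from the constant $V=U(\mathbf c^0)$. If a unitary $V$ agrees with $U$ below degree $r$, then
$$
UV^\dagger=\mathbb 1-i\sum_{|\mu|=r}\mathbf x^\mu M_\mu+\mathcal O(|\mathbf x|^{r+1})
$$
with Hermitian $M_\mu$. For each projector term $aP$ of each $M_\mu$, multiply $V$ from the left by the unitary
$$
\mathbb 1-\frac{ia\,\mathbf x^\mu}{1+ia\,\mathbf x^\mu/2}\,P .
$$
The new $V$ agrees with $U$ through degree $r$.

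After the step $r=k$, the function $V$ is a matrix polynomial of degree at most $5mk$ divided by a scalar polynomial. We cache its coefficients, of which there are at most $\binom{5mk+n}n$. By induction on $r$, all coefficients $a$, and all derivatives of $V$ up to order $k+1$ on the cell, are bounded in terms of $n$ and $k$. Taylor's theorem gives Result 3.

## Appendix C: Error of the Fractional Powers

We first bound the ramp in the complex plane. Let $u=q(x+iy)$ with $x\ge0$ and $|y|\le1/2$, and put $v=\sinh(x+iy)$. Then $\operatorname{Re}v\ge\frac78\sinh x$ and $|\operatorname{Im}v|\le\frac12\cosh x$.

If $\cosh x\le3$, then $\operatorname{Re}e^{-v}\ge0$. Otherwise $|e^{-v}|<1/10$. In both cases $|1+e^{-v}|\ge9/10$, so that
$$
|1-\chi(u)|=|\chi(-u)|\le\tfrac{10}9e^{-7x/8}.
$$
For $|\operatorname{Im}\alpha|\le q/2$, summation gives
$$
\sum_{j\in\mathbb Z}|\operatorname{Im}\chi(j+\alpha)|\le\tfrac{10}9\big(1+\tfrac{16}7q\big)\le4q. \tag{C1}
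$$

Write $S=S(\delta)$ and $\Phi_J(\alpha)=S^{-J-\alpha}R_J(\alpha)$. Then
$$
\Phi_{J+1}=S^{-J-\alpha}\big[S^{-1}S\big(\delta\chi(J+1+\alpha)\big)\big]S^{J+\alpha}\;\Phi_J\;S\big(\delta\chi(-J-1+\alpha)\big). \tag{C2}
$$
The bracket and the last factor approach $\mathbb 1$ summably, and $S^J$ is unitary. Hence $\Phi_J$ converges locally uniformly on the strip to an analytic function $\Phi$. Moreover, $\Phi_J(\alpha+1)$ and $\Phi_{J+1}(\alpha)$ differ only by two factors on the right that tend to $\mathbb 1$. Thus $\Phi$ has period one.

Equations (11) and (C1) give $\|\Phi\|\le e^{L\delta q+4L\delta q}\le e^q$ on the strip. Shifting the contour to its boundary bounds the $l$th Fourier coefficient by $e^{q-\pi q|l|}$. For real $\alpha$, this implies $\|\Phi(\alpha)-\Phi(0)\|\le5e^{-2q}$.

For $0\le\alpha\le1$, Eq. (C2) gives $\|\Phi_{j+1}-\Phi_j\|\le2e^{-\sinh(j/q)}$. With $J=\lceil q\operatorname{arsinh}2q\rceil$, convexity gives $\sinh(j/q)\ge2q+2(j-J)$ for $j\ge J$. Therefore $\|\Phi-\Phi_J\|\le\frac52e^{-2q}$, and $\|\Phi_J(\alpha)-\Phi_J(0)\|\le10e^{-2q}$. Equation (12) follows from
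$$
R_J(\alpha)R_J(0)^\dagger=S^{J+\alpha}\,\Phi_J(\alpha)\Phi_J(0)^\dagger\,S^{-J}.
$$

## Appendix D: An Accurate Base Step

Apply the construction with $S=S_2$, $\lambda=1$ and error $\varepsilon_1=25^{-p}$, for an integer $p\ge2$. It yields a product $V(z)=\prod_jS_2(v_jz)$ of $\mathcal O(p^2\log p)$ stages with $|v_j|\le1$. The weights do not depend on the generators, so $\|V(z)-e^{-izg}\|\le\varepsilon_1$ for all real $|z|\le1$.

Scalar generators show that $|1-\sum_jv_j|\le2\varepsilon_1$. We append one stage so that the weights sum to one, which raises the error to at most $3\varepsilon_1$. Then
$$
S(z)=V(z/2)\,V(-z/2)^{-1}
$$
is a base step with $L\le s=\mathcal O(p^2\log p)$. Its error $E(z)=S(z)-e^{-izg}$ has norm at most $6\varepsilon_1$ for real $|z|\le1$, and at most $6$ for complex $|z|\le1/L$.

Let $r=1/(25L)$. By Cauchy's estimate, the Taylor polynomial of $E$ of degree $p$ is within $25^{-p}$ of $E$ on $|z|\le r$. It is thus bounded by $7\cdot25^{-p}$ on $[-r,r]$. By Bernstein's inequality [12], a polynomial of degree $p$ that is bounded by one on $[-r,r]$ is bounded by $(1+\sqrt2)^p$ on $|z|\le r$. Hence $\|E\|\le8\cdot10^{-p}$ on this disc.

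The logarithm is $2$-Lipschitz within distance $1/2$ of $\mathbb 1$. Together with the maximum principle, this gives
$$
\|g(y)-g\|\le\frac{16\cdot10^{-p}}r=400L\cdot10^{-p}\qquad\text{for }|y|\le r^2 .
$$
The right side is at most $1/q$ for some $p=\mathcal O(\log q)$, which proves Eq. (15).

## Appendix E: Lower Bound for Product Formulas

The generators contain at least $n/2$ disjoint pairs. Setting all generators outside a pair to zero leaves a formula for that pair. It therefore suffices to show that a formula for $G_0$ and $G_1$ has $M=\Omega(\lambda\ell/\log\ell)$ factors.

### 1. Reduction to a Quadrature Rule

As in Ref. [7], we view the first-order response of a product formula as a quadrature. Take
$$
G_0=\frac{\omega_0}2\sigma_z,\qquad G_1=\frac{\omega_1}2e^{-i\kappa\sigma_x/2}\sigma_ze^{i\kappa\sigma_x/2},\qquad|\omega_0|,|\omega_1|\le\lambda .
$$
Let $V(\kappa)$ be the formula and $U(\kappa)$ the exact exponential. Their derivatives in $\kappa$ satisfy $\|V''\|\le M^2$, $\|U'\|\le\lambda/2$ and $\|U''\|\le\lambda^2$, whatever the times are. Taylor's theorem for $V-U$, with step $2\sqrt\varepsilon/(M+\lambda)$, gives $\|V'-U'\|\le2(M+\lambda)\sqrt\varepsilon$. Consequently,
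$$
2\|V^\dagger V'-U^\dagger U'\|\le\varepsilon':=5(M+\lambda)\sqrt\varepsilon .
$$

Let $(u,v)$ be the times accumulated under $G_0$ and $G_1$. At $\kappa=0$, each $G_1$ factor contributes to the upper right entry of $2iV^\dagger V'$ the value of $e^{i(\omega_0u+\omega_1v)}$ after that factor, minus its value before. The same entry of $2iU^\dagger U'$ is $i\omega_1\int_0^1e^{i(\omega_0+\omega_1)u}\,du$.

There are thus at most $2M$ points $(u_j,v_j)$ and signs $\xi_j=\pm1$ such that
$$
\Big|\sum_j\xi_jf(u_j,v_j)-\int_0^1(\partial_vf)(u,u)\,du\Big|\le\varepsilon'. \tag{E1}
$$
This holds for every combination $f$ of these plane waves whose coefficients have absolute sum at most one.

Fix an integer $D\ge1$, and set $T=\lceil\lambda/4\pi\rceil\le\lambda$ and $\beta=\lambda/(2D)$. The functions
$$
f=x^pe^{2\pi ilu},\qquad x=\sin\big(\beta(v-u)\big),
$$
with integers $1\le p\le D$ and $|l|<T$, are admissible. Their integral in Eq. (E1) equals $\beta$ for $(p,l)=(1,0)$ and vanishes otherwise.

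### 2. A Rank Estimate

Let $\rho=1/(4D^3)$, and let $x_j$ be the value of $x$ at the $j$th point. Define a $DT\times DT$ matrix by
$$
\mathcal A_{(p,l),(p',l')}=\sum_{j:\,|x_j|\ge\rho}\xi_j\,x_j\Big(\frac{x_j}\rho\Big)^{p'-p}e^{2\pi i(l'-l)u_j},
$$
where $0\le p,p'<D$ and $0\le l,l'<T$. Each point contributes a matrix of rank one, so $\operatorname{rank}\mathcal A\le2M$.

We compare $\mathcal A$ with $\beta\mathbb 1$ block by block.

- For $p'<p$, each coefficient $x_j(x_j/\rho)^{p'-p}$ has modulus at most $\rho$.
- For $p'\ge p$, we add and subtract the points with $|x_j|<\rho$, whose coefficients also have modulus at most $\rho$. Equation (E1) applies to the completed sum.

Hence $\mathcal A=\beta\mathbb 1+\mathcal A_1+\mathcal A_2$. Each of the $D^2$ blocks of $\mathcal A_1$ is a sum of at most $2M$ rank-one matrices with trace norm at most $\rho T$. The entries of $\mathcal A_2$ have modulus at most $\rho^{-D}\varepsilon'$. In trace norm,
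$$
\|\mathcal A_1\|_1\le2M\rho TD^2,\qquad\|\mathcal A_2\|_1\le(DT)^{3/2}\rho^{-D}\varepsilon' .
$$

Suppose that $M\le DT/4$. The kernel of $\mathcal A$ then has dimension at least $DT/2$, and $\mathcal A_1+\mathcal A_2$ acts on it as $-\beta$. This gives $\|\mathcal A_1+\mathcal A_2\|_1\ge\lambda T/4$. Since $\|\mathcal A_1\|_1\le\lambda T/8$, we must have $\|\mathcal A_2\|_1\ge\lambda T/8$. With $M+\lambda\le5D\lambda/4$, this becomes
$$
1\le50\,D^{5/2}(4D^3)^D\sqrt{\lambda\varepsilon}. \tag{E2}
$$

The assumption $\varepsilon\le\lambda^{-2}$ implies $\sqrt{\lambda\varepsilon}\le e^{-\ell/6}$. For $D=\lfloor\ell/(20\log\ell)\rfloor$, the remaining factor in Eq. (E2) is at most $e^{3\ell/20+o(\ell)}$. So Eq. (E2) fails once $\ell$ exceeds an absolute constant. Therefore $M>DT/4\ge\lambda D/(16\pi)$, which proves Result 5.
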